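# Poincaré–Birkhoff–Witt theorems for conformal envelopes of dialgebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kolesnikov proved that every dialgebra of a variety Var embeds in a Var-conformal algebra. His envelope is the first term of a tower of universal envelopes $U_d(A)$. For every variety, and for pseudo-algebras over any $U(\mathfrak d)$ with $0<\dim\mathfrak d=r\le d$, we prove a PBW decomposition of $U_d(A)$. We also identify its torsion with the $(r+1)$-st homology of a differential graded algebra attached to $A$. This homology is the exact obstruction to embedding $U_d(A)$ in a current algebra. For Leibniz algebras and associative dialgebras we determine the universal conformal envelopes of every locality $N\ge3$.

## 1. Known and new results

### 1.1. Conventions

Let Var be a variety of algebras over a field $k$, with operations of arity at least 2, defined by multilinear identities. Let $P(I)$ be its space of multilinear operations with inputs labelled by a nonempty finite set $I$. A *Var-dialgebra* $A$ is an algebra over the operad $P\otimes\mathrm{Perm}$. It has operations $w^i:A^{\otimes I}\to A$ for $w\in P(I)$ and $i\in I$. For a binary product these are $\dashv$ and $\vdash$. Lie dialgebras are Leibniz algebras.

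Let $\bar A$ be the quotient of $A$ by the span of all $w^i(a)-w^j(a)$. It is a Var-algebra acting on $A$, and the split null extension $\hat A=\bar A\oplus A$ lies in Var [Po, KV].

Let $H=U(\mathfrak d)$, where $\mathfrak d$ is a Lie algebra of finite dimension $r\ge1$. For a left $H$-module $M$ and a finite set $I$, put
$$M_I=H^{\otimes I}\otimes_HM .$$
For $S\subset I$, the map $\mathrm{res}_S:M_I\to M_S$ applies the counit to the factors outside $S$.

A *Var-pseudo-algebra* [BDK, K] is an $H$-module $C$ with $H^{\otimes I}$-linear operations $w:C^{\otimes I}\to C_I$, compatible with relabelling and composition. The operations $w^i=\mathrm{res}_{\{i\}}\circ w$ make it a Var-dialgebra $C^{(0)}$. For a Var-algebra $B$, the current pseudo-algebra is $\operatorname{Cur}B=H\otimes B$.

Conformal algebras are the case $H=k[T]$. Then $M_I=M[t_i:i\in I]/(\sum t_i-T)$. The products $a\vdash b$ and $a\dashv b$ are the values of the pseudo-product $a*b$ at $t_1=0$ and $t_2=0$, respectively.

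Let $G^d_I$ be the standard filtration of $H^{\otimes I}=U(\mathfrak d^I)$, and let $F^dM_I$ be the image of $G^d_I\otimes M$ in $M_I$. An *envelope* of $A$ is a dialgebra homomorphism $\varphi:A\to C^{(0)}$, where $C$ is a Var-pseudo-algebra.

* It has *degree* $\le d$ if $w(\varphi(a_i):i\in I)\in F^dC_I$ for all $I$, $w$ and $a_i$.
* For $H=k[T]$ and one binary product, it has *locality* $\le N$ if $\varphi(a)*\varphi(b)\in F^{N-1}C_{\{1,2\}}$ for all $a,b$.

"Universal" means initial among the envelopes with the given bound.

### 1.2. Previous results

For $H=k[T]$ and one binary product, Kolesnikov [K, Theorem 14] embedded every Var-dialgebra in a conformal algebra $C_{\rm Var}(A)$. This algebra is spanned over $H$ by $A$ and the coefficients of the products $a*b$. It has degree $\le1$ [K, Lemmas 10, 11] and is universal for locality $\le2$ [K, Proposition 16]. Hence it is the universal envelope of degree $\le1$.

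Using Pozhidaev's algebra $\hat A$, Gubarev and Kolesnikov [GK1] strengthened this to the embedding
$$A\hookrightarrow(\operatorname{Cur}\hat A)^{(0)},\qquad a\mapsto 1\otimes\bar a+T\otimes a. \tag{1}$$
It holds for operations of any arity $\ge2$, and for any cocommutative bialgebra with a nonzero element $T$ of counit zero [GK2, KV]. This is the strongest general form of the embedding theorem that I know.

I know of no earlier description of the universal envelopes of higher degree or locality, nor of a homological formula for the torsion of $C_{\rm Var}(A)$. The PBW theorem in [K2] concerns a different envelope, the associative dialgebra of a Leibniz algebra.

### 1.3. New results

We attach two ordinary algebras to $A$.

**The algebra $B$.** This is the Var-algebra generated by linear copies $\{a^{(m)}:a\in A\}$ of $A$, for $m\in\mathbb N^r$, with relations
$$w\big(a_i^{(m)},\ a_j^{(0)}\ (j\ne i)\big)=\big(w^i(a)\big)^{(m)} . \tag{2}$$
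It is graded, $B=\bigoplus B_e$, with $a^{(m)}$ of weight $|m|$. It has derivations $\partial_1,\dots,\partial_r$, where $\partial_l$ lowers the $l$-th entry of $m$ by one and gives zero if that entry is zero. Put
$$B_{\le d}=B/B_{>d},\qquad Z_e=B_e\cap\bigcap_l\ker\partial_l .$$
Fix an ordered basis of $\mathfrak d$, and let $h_m$ be the corresponding PBW monomials of $H$.

**The algebra $\Omega$.** This is the graded Var-algebra, with the Koszul sign rule, generated by copies $a^{(0)}$ in degree 0 and $a^{(1)}$ in degree 1, with relations (2) for $m=0,1$. Its differential is given by $\delta a^{(1)}=a^{(0)}$. Write $\mathcal H_n(A)$ for its homology. For Leibniz algebras, $\Omega$ is Mostovoy's enveloping dg Lie algebra [M], and for $n\ge2$ the space $\mathcal H_n$ is the homology of Pirashvili's subcomplex of the Leibniz complex [Pi].

Finally, let $\omega=\operatorname{Ext}^r_{H^{\rm op}}(k,H)$. This left $H$-module is one-dimensional, and it is trivial when $\mathfrak d$ is abelian.

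**Theorem A.** *Let $A$ be any Var-dialgebra. Let $d\ge r$, and assume that $d!$ is invertible in $k$.*

1. *The universal envelope $U_d(A)$ of degree $\le d$ exists, and $A$ embeds in it.*
2. *There is an isomorphism of $H$-modules, natural in $A$,*
$$U_d(A)\cong U_r(A)\oplus H\otimes(Z_{r+1}\oplus\dots\oplus Z_d),$$
*whose first component is the canonical homomorphism.*
3. *The map $a\mapsto\sum_{|m|\le d}h_m\otimes a^{(m)}$ extends to a homomorphism $\rho_d$, and there is an exact sequence*
$$0\to\omega\otimes\mathcal H_{r+1}(A)\to U_d(A)\xrightarrow{\ \rho_d\ }\operatorname{Cur}B_{\le d}.$$
*The kernel is the $H$-torsion of $U_d(A)$. Thus $U_d(A)$ embeds in a current algebra if and only if $\mathcal H_{r+1}(A)=0$.*
4. *If $H=k[T]$, the image of $\rho_d$ is*
$$C_d=\{x\in H\otimes B_{\le d}: Tx\equiv\partial x \bmod H\otimes B_d\},$$
*and $U_d(A)\cong U_1(A)\times_{C_1}C_d$ as conformal algebras.*

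For $d=r=1$ there is no restriction on the characteristic, $U_1(A)=C_{\rm Var}(A)$, and $\rho_1$ restricts to (1). Part 3 already adds to the known results in this case.

The tower also controls envelopes with no degree bound. An *expression* is a formal finite sum of terms $(\ell\otimes_H\mathrm{id})\,w(a_i:i\in I)$, where $a_i\in A$ and $\ell:H^{\otimes I}\to H$ is right $H$-linear. Expressions can be evaluated in any envelope. For conformal algebras they include everything built from $A$ using $T$, $\vdash$, $\dashv$ and the $n$-th products.

**Corollary.** *In characteristic zero, an expression vanishes in every envelope of $A$ if and only if it vanishes in $U_r(A)$ and in all the current envelopes $\operatorname{Cur}B_{\le d}$.*

Now let $\operatorname{char}k=0$, let $H=k[T]$, and let Var be the variety of Lie or of associative algebras. Free conformal algebras of any given locality exist in these varieties [R, §3.1]. Hence so does the universal envelope $V_N(A)$ of locality $\le N$. Kolesnikov's result describes $V_2(A)$.

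**Theorem B.** *Let $N\ge3$.*

1. *Let $A$ be a Leibniz algebra. Let $D=\bigoplus_{n\ge1}D_n$ be the free Lie conformal algebra of locality $N-2$ on a copy $A'$ of the vector space $A$. Then $\operatorname{Cur}\bar A$ acts on $D$ by $\bar a*b'=(a\vdash b)'$, and*
$$V_N(A)\cong C_{\rm Lie}(A)\times_{\operatorname{Cur}\hat A}(\operatorname{Cur}\bar A\ltimes D),\qquad a\mapsto(a,\ \bar a+Ta').$$
*In particular, the kernel of $V_N(A)\to C_{\rm Lie}(A)$ is the derived algebra $D_{\ge2}$. It does not depend on the bracket of $A$.*
2. *Let $A$ be an associative dialgebra. As $H$-modules,*
$$V_N(A)\cong C_{\rm As}(A)\oplus\bigoplus_{n\ge2}H\otimes\big(A^{\otimes_{\bar A}n}\big)^{\oplus (N-2)^{n-1}} .$$
*As an algebra, $V_N(A)$ embeds in $C_{\rm As}(A)\times E$, for the explicit algebra $E$ of §4.1.*

Every envelope of a finite-dimensional $A$ has finite locality. So for such $A$, every Lie or associative conformal algebra generated by a homomorphic image of $A$ is a quotient of one of these algebras.

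The proofs use the category of finite sets and injections, and the Koszul complex familiar from FI-modules [CEF, CE]. The algebra $B$ is modelled on the annihilation algebras of [BDK]. The link between dialgebras and differentials is the derived product construction; see [U].

## 2. Systems

A *presheaf* $X=(X_I)$ is a contravariant functor from finite sets and injections to vector spaces. The empty set is allowed. Examples are $M_\bullet$, $F^dM_\bullet$, $G^d_\bullet$, the symmetric powers $S^e(\mathfrak d^\bullet)$ and the exterior powers $\Lambda^n(k^\bullet)$. In the last two, restriction sets the omitted variables to zero.

A *system* with values in $X$ is a family of elements $\Phi(w;a)\in X_I$, for $w\in P(I)$ and $a\in A^{\otimes I}$. It must be linear in $w$ and $a$, compatible with bijections of index sets, and satisfy
$$\mathrm{res}_K\,\Phi(u\circ_iv;\,a)=\Phi\big(u;\ a_{K\setminus i},\,v^i(a_J)\big) \tag{3}$$
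whenever $u\in P(K)$, $v\in P(J)$ and $K\cap J=\{i\}$. Every envelope gives a system $\Phi^C(w;a)=w(\varphi(a_i):i\in I)$ with values in $C_\bullet$.

Write $\operatorname{Sys}(X)$ for the space of systems. It depends only on the values of $X$ on nonempty sets. Let $W$ be the presheaf generated by the symbols $\Phi(w;a)$ subject to the conditions above. Then
$$\operatorname{Sys}(X)=\operatorname{Hom}(W,X).$$

Let $I\neq\varnothing$ and $i_0\in I$. Apply the PBW theorem to $\mathfrak d^I=\mathfrak d^{I\setminus i_0}\oplus\mathfrak d$, with the last summand embedded diagonally. It shows that $L_I:=G^d_IH\cong G^d_{I\setminus i_0}\otimes H$ is a free direct summand, of finite rank, of the right $H$-module $H^{\otimes I}$. It also gives natural identifications
$$F^dM_I=L_I\otimes_HM,\qquad F^dM_I/F^{d-1}M_I=S^d(\mathfrak d^I/\mathfrak d)\otimes M. \tag{4}$$
After fixing a basis of each $L_I$, we can speak of the *coefficients* of an element of $F^dM_I$.

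**Lemma 1.** *The universal envelope $U_d=U_d(A)$ exists. For every $H$-module $M$, composition with its system is a bijection*
$$\operatorname{Hom}_H(U_d,M)\cong\operatorname{Sys}(F^dM_\bullet).$$

*Proof.* The axioms of a system with values in $F^dM_\bullet$ are $H$-linear equations on its coefficients. Let $U$ be the $H$-module with these coefficients as generators and these equations as relations. It carries a tautological system $\Phi$ and represents the stated functor. We must define operations on $U$.

Take $w\in P(K)$. For $j\in K$ take $v_j\in P(I_j)$ and $a_j\in A^{\otimes I_j}$, and put $I=\bigsqcup I_j$. Since $G^d_I\subset\bigotimes_jG^d_{I_j}$, we have
$$\Phi\big(w(v_j)_{j\in K};a\big)\in\Big(\bigotimes_jL_{I_j}\Big)\otimes_{H^{\otimes K}}U_K\subset U_I .$$
So this element has one coefficient in $U_K$ for each tuple of basis vectors of the $L_{I_j}$. Send the corresponding tuple of generators of $U$ to that coefficient.

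As a function of any single pair $(v_j;a_j)$, the displayed element satisfies the axioms of a system. Hence the assignment respects the relations of $U$ in each argument. It therefore defines an $H^{\otimes K}$-linear map $w:U^{\otimes K}\to U_K$ with
$$w\big(\Phi(v_j;a_j):j\in K\big)=\Phi\big(w(v_j)_{j\in K};a\big). \tag{5}$$

By (5), the unit, relabelling and composition axioms hold on the arguments $\Phi(v_j;a_j)$. Comparing coefficients, they hold on generators, and hence everywhere. By (3) and (5), the map $a\mapsto\Phi(\mathrm{id};a)$ is an envelope whose system is $\Phi$, and its image generates $U$.

If $C$ is an envelope of degree $\le d$, then $\Phi^C$ defines an $H$-linear map $U\to C$. This is a homomorphism, because $\Phi^C$ also satisfies (5). ∎

For $\mathbf m=(m_i)\in(\mathbb N^r)^I$, let $t^{\mathbf m}\in S(\mathfrak d^I)$ be the corresponding monomial, and let $h_{\mathbf m}=\bigotimes h_{m_i}$. The map $t^{\mathbf m}\mapsto h_{\mathbf m}$ is an isomorphism of presheaves
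$$\bigoplus_{e\le d}S^e(\mathfrak d^\bullet)\cong G^d_\bullet. \tag{6}$$
Let $\theta_i$ be the standard generators of $\Lambda(k^I)$, and put $\theta=\sum_{i\in I}\theta_i$.

**Lemma 2.** *For any vector space $Q$ there are natural bijections*
$$\operatorname{Hom}_k(B_e,Q)\cong\operatorname{Sys}(S^e(\mathfrak d^\bullet)\otimes Q),\qquad \operatorname{Hom}_k(\Omega_n,Q)\cong\operatorname{Sys}(\Lambda^n(k^\bullet)\otimes Q).$$
*Precomposition with $\partial_l$ corresponds to multiplication by the diagonal image of the $l$-th basis vector of $\mathfrak d$. Precomposition with $\delta$ corresponds, up to sign, to multiplication by $\theta$.*

*Proof.* To a linear map $f$ assign
$$\Phi(w;a)=\sum_{|\mathbf m|=e}t^{\mathbf m}\otimes f\big(w(a_i^{(m_i)}:i\in I)\big).$$
The free Var-algebra on the copies of $A$ is spanned by the elements $w(a_i^{(m_i)})$, subject only to linearity and relabelling. So linear maps on its weight $e$ part correspond to families $\Phi$ satisfying the linearity and relabelling axioms.

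The ideal generated by (2) is spanned by the elements obtained by inserting a relation (2), for some operation $v$, into one input of another operation $u$. Comparing coefficients of $t^{\mathbf m}$ shows that $f$ kills these elements exactly when (3) holds. The statement about $\partial_l$ is the Leibniz rule.

For $\Omega$ the argument is the same, with $\Phi(w;a)$ obtained by applying $f$ to the degree $n$ part of $w(x_i:i\in I)$, where $x_i=a_i^{(0)}+\theta_ia_i^{(1)}$. The $x_i$ are even and $\delta x_i=-\theta_ix_i$. Hence $\delta w(x)=-\theta\,w(x)$. ∎

**Lemma 3.** *Suppose $d!$ is invertible and $e\le d$. Then $S^e(\mathfrak d^\bullet)\otimes Q$, $G^e_\bullet\otimes Q$ and $\Lambda^e(k^\bullet)\otimes Q$ are injective presheaves.*

*Proof.* Sort monomials by the set of indices they involve. Each of these presheaves then has the form $Y^\flat_I=\bigoplus_{S\subset I}Y_S$, with projections as restriction maps. Here $Y$ is a functor on finite sets and bijections, and $Y_S=0$ for $|S|>d$.

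Under a morphism $X\to Y^\flat$, the $S$-component of the image of $x$ equals the $S$-component of the image of $\mathrm{res}_Sx$. Thus
$$\operatorname{Hom}(X,Y^\flat)=\prod_{n\le d}\operatorname{Hom}_{\mathfrak S_n}\big(X_{\{1,\dots,n\}},Y_{\{1,\dots,n\}}\big).$$
This is exact in $X$ by Maschke's theorem. ∎

## 3. Proof of Theorem A and the Corollary

For $I\ne\varnothing$, a basis of the diagonal $\mathfrak d$ is a regular sequence in $S(\mathfrak d^I)$. So the Koszul complex
$$0\to S^{e-r}(\mathfrak d^I)\otimes\Lambda^r\mathfrak d\to\dots\to S^{e-1}(\mathfrak d^I)\otimes\mathfrak d\to S^e(\mathfrak d^I)\to S^e(\mathfrak d^I/\mathfrak d)\to0 \tag{7}$$
is exact. Negative symmetric powers are zero, and we put $\mathfrak d^\varnothing/\mathfrak d=0$.

### Part 1

Existence is Lemma 1. Put $\iota(a)=\sum_{|m|\le d}h_m\otimes a^{(m)}\in\operatorname{Cur}B_{\le d}$. Then
$$w(\iota(a_i):i\in I)=\sum_{|\mathbf m|\le d}h_{\mathbf m}\otimes_Hw(a_i^{(m_i)}:i\in I). \tag{8}$$
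By (2) and (8), $\iota$ is an envelope of degree $\le d$. So it extends to $\rho_d$.

Fix $m_0$ with $|m_0|=1$. There is a homomorphism $B_{\le d}\to\hat A$ sending $a^{(0)}$ to $\bar a$, sending $a^{(m_0)}$ to $a$, and killing the other generators. Hence $\iota$ is injective, and so is $A\to U_d$.

### Part 2

Let $r<e\le d$. Since $e>r$, all terms of (7) vanish at $I=\varnothing$. So (7) is an exact sequence of presheaves. All its terms before $S^e(\mathfrak d^\bullet/\mathfrak d)$ are injective by Lemma 3. Splitting them off successively from the left, we see that (7) is split exact.

Choose a section of its last map; this choice does not involve $A$. By (4) and (6) we obtain, on nonempty sets and naturally in $M$,
$$F^eM_\bullet=F^{e-1}M_\bullet\oplus\big(S^e(\mathfrak d^\bullet/\mathfrak d)\otimes M\big). \tag{9}$$
By split exactness and Lemma 2,
$$\operatorname{Sys}\big(S^e(\mathfrak d^\bullet/\mathfrak d)\otimes M\big)=\operatorname{coker}\Big(\operatorname{Hom}_k(B_{e-1}^{\oplus r},M)\xrightarrow{(\partial_l)^*}\operatorname{Hom}_k(B_e,M)\Big)=\operatorname{Hom}_k(Z_e,M).$$
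Lemma 1 and Yoneda's lemma now give $U_e\cong U_{e-1}\oplus(H\otimes Z_e)$. The first component corresponds to the inclusion $F^{e-1}\subset F^e$, so it is the canonical homomorphism. Induction on $e$ proves Part 2.

### Part 3

Consider the Chevalley–Eilenberg complex of $\mathfrak d$ with coefficients in $H^{\otimes I}\otimes M$, for the right action $(g\otimes y)x=gx\otimes y-g\otimes xy$. It has the subcomplex
$$K_j(I)=G^{d-j}_I\otimes\Lambda^j\mathfrak d\otimes M\qquad(0\le j\le r),$$
with augmentation $K_0(I)\to F^dM_I$. The presheaves $K_j$ are injective by Lemma 3.

For $I\neq\varnothing$, filter the augmented complex by replacing $d$ with $e=0,\dots,d$. By (4), the successive quotients are the complexes (7) tensored with $M$. So the augmented complex is exact.

For $I=\varnothing$, the hypothesis $d\ge r$ makes $K_\bullet(\varnothing)$ the whole Chevalley–Eilenberg complex of $M$. Its homology is $\operatorname{Tor}^H_j(k,M)$.

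Now let $M$ be an injective $H$-module. Since $k$ has a resolution by finitely generated free modules,
$$\operatorname{Tor}_j^H(k,M)=\operatorname{Hom}_H\big(\operatorname{Ext}^j_{H^{\rm op}}(k,H),M\big).$$
By Poincaré duality for Lie algebras, these Ext groups vanish for $j\ne r$. Put $Q=\operatorname{Hom}_H(\omega,M)$. Let $\underline Q$ be the presheaf equal to $Q$ at $\varnothing$ and zero elsewhere. We have obtained an exact sequence of presheaves
$$0\to\underline Q\to K_r\to\dots\to K_0\to F^dM_\bullet\to0 .$$
Dimension shifting gives
$$\operatorname{Ext}^{r+1}(W,\underline Q)=\operatorname{coker}\big(\operatorname{Sys}(K_0)\to\operatorname{Sys}(F^dM_\bullet)\big).$$
By Lemmas 1 and 2, together with (6) and (8), the map on the right is
$$\rho_d^*:\operatorname{Hom}_H(H\otimes B_{\le d},M)\to\operatorname{Hom}_H(U_d,M).$$
Since $M$ is injective, its cokernel is $\operatorname{Hom}_H(\ker\rho_d,M)$.

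We compute the same Ext group a second way. The sequence
$$0\to\underline Q\to\Lambda^0(k^\bullet)\otimes Q\xrightarrow{\theta}\Lambda^1(k^\bullet)\otimes Q\xrightarrow{\theta}\cdots$$
is exact, because $\theta\ne0$ on nonempty sets. Its terms in degrees $0,\dots,r$ are injective by Lemma 3. This suffices to compute $\operatorname{Ext}^{r+1}$, by dimension shifting and left exactness of $\operatorname{Hom}(W,-)$. Lemma 2 gives
$$\operatorname{Ext}^{r+1}(W,\underline Q)=\operatorname{Hom}_k(\mathcal H_{r+1}(A),Q)=\operatorname{Hom}_H(\omega\otimes\mathcal H_{r+1}(A),M).$$

Thus $\operatorname{Hom}_H(\ker\rho_d,-)$ and $\operatorname{Hom}_H(\omega\otimes\mathcal H_{r+1}(A),-)$ are naturally isomorphic on injective modules. Both are left exact, so they are isomorphic on all modules. Hence $\ker\rho_d\cong\omega\otimes\mathcal H_{r+1}(A)$.

This kernel is a sum of one-dimensional modules, so it is torsion. Current algebras are free over the domain $H$, so they are torsion-free. The remaining claims of Part 3 follow.

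### Part 4

Let $r=1$, and let $M$ be any $H$-module. On nonempty sets, the augmented complex $K_\bullet$ is the exact sequence
$$0\to M[t_i]_{\le d-1}\xrightarrow{\ \sum t_i-T\ }M[t_i]_{\le d}\to F^dM_I\to0 .$$
Apply Sys, and use Lemmas 1 and 2. The resulting left exact sequence is $\operatorname{Hom}_H(-,M)$ applied to
$$U_d\xrightarrow{\rho_d}H\otimes B_{\le d}\xrightarrow{\ \partial-T\ }H\otimes B_{\le d-1}\to0 .$$
Since $M$ is arbitrary, this last sequence is exact. So $\rho_d(U_d)=C_d$.

By Part 2, the map $U_d\to U_1$ is an isomorphism on torsion. By Part 3, the homomorphism $U_d\to U_1\times_{C_1}C_d$ therefore restricts to an isomorphism between the kernels of the two surjections onto $C_d$. Hence it is an isomorphism. ∎

### The Corollary

Suppose an expression vanishes in $U_r$ and in all $\operatorname{Cur}B_{\le d}$. The kernel of $U_d\to U_r$ is free and the kernel of $\rho_d$ is torsion, so they intersect trivially. Hence the expression vanishes in every $U_d$ with $d\geq r$.

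Let $C$ be any envelope. In characteristic zero, (9) holds for all $e>r$. It gives retractions $\pi_d:C_\bullet\to F^dC_\bullet$ on nonempty sets. By Lemma 1, the system $\pi_d\Phi^C$ defines an $H$-linear map $U_d\to C$.

For large $d$, the retraction $\pi_d$ fixes the finitely many elements $\Phi^C(w;a)$ occurring in the expression. The map $U_d\to C$ then carries its value in $U_d$ to its value in $C$. So the latter is zero. ∎

## 4. Proof of Theorem B

We treat the two varieties together. We use two elementary facts.

* If $|I|\ge2$, multiplication by each $t_i$ is injective on $M_I$. Indeed, $M_I$ is the space of $M$-valued polynomials in any $|I|-1$ of the variables.
* If $Ty=0$ in a conformal algebra, then $y*z=0=z*y$ for all $z$. Indeed, $t_1(y*z)=(Ty)*z=0$, and similarly on the other side.

Let $D=\bigoplus_{n\ge1}D_n$ be the free Var-conformal algebra of locality $N-2$ on $A'$, graded by length. In the associative case, impose in addition the relations
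$$(a\dashv b)'*c'=a'*(b\vdash c)' . \tag{10}$$

### 4.1. A model

We construct a graded Var-conformal algebra $E=\bigoplus_{n\ge0}E_n$ containing $D$, with elements $\bar a\in E_0$, such that
$$\rho(a)=\bar a+Ta'$$
is an envelope of locality $\le N$.

**Lie case.** By [R, §§1.5, 3.1], $D$ is the conformal algebra generated by the series $\sum_pa'(p)z^{-p-1}$ over the Lie algebra with generators $a'(p)$, $p\in\mathbb Z$, and relations
$$R_{b,c}(p,q):=\sum_s(-1)^s\binom{N-2}{s}[b'(p-s),c'(q+s)]=0 .$$
The loop algebra of $\bar A$ acts by derivations on the free Lie algebra on these generators, by $\bar a(m)\cdot b'(p)=(a\vdash b)'(m+p)$. The action preserves the relations, since
$$\bar a(m)\cdot R_{b,c}(p,q)=R_{a\vdash b,\,c}(p+m,q)+R_{b,\,a\vdash c}(p,q+m).$$
Over the semidirect product, the series $\bar a(z)$ and $b'(z)$ are pairwise local. By Dong's lemma [R, §1.8] and the Jacobi identity, they generate a conformal algebra $E=\operatorname{Cur}\bar A\ltimes D$. In it $\bar a*b'=(a\vdash b)'$, and $E/D_{\ge2}=\operatorname{Cur}\hat A$. Finally,
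$$\rho(a)*\rho(b)=\overline{a\vdash b}+t_2(a\vdash b)'+t_1(a\dashv b)'+t_1t_2\,a'*b'.$$
This has degree $\le N-1$ and takes the required values at $t_1=0$ and $t_2=0$.

**Associative case.** Let $R$ be the tensor algebra over $\bar A$ of the bimodule $A^{\oplus(N-2)}$, with $R_0=\bar A$. Write $a^{[j]}$, $0\le j\le N-3$, for the copies of $a$. Put $E=R[x,y]$, with
$$Tf=(y-x)f,\qquad f*g=f(x,z)\,g(z,y),\qquad z=x+t_1 .$$
This is an associative conformal algebra: both triple products equal $f(x,x+t_1)\,g(x+t_1,x+t_1+t_2)\,h(x+t_1+t_2,y)$.

The elements $a'=\sum_jy^ja^{[j]}$ have locality $\le N-2$ and satisfy (10). So they define a homomorphism $D\to E$. Moreover,
$$\rho(a)*\rho(b)=\Big(\bar a+(z-x)\sum_jz^ja^{[j]}\Big)\Big(\bar b+(y-z)\sum_jy^jb^{[j]}\Big).$$
This has degree $\le N-1$ in $z$. It equals $\rho(a\vdash b)$ at $z=x$ and $\rho(a\dashv b)$ at $z=y$.

It remains to prove that $D\to E$ is injective. Write $a_1'*\dots*a_n'$ in $D$ as a polynomial in $u_i=t_1+\dots+t_i$, for $1\le i<n$. Computing $a_i'*a_{i+1}'$ first shows that its degree in $u_i$ is at most $N-3$. By (10), its coefficients define a surjection
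$$H\otimes\big(A^{\otimes_{\bar A}n}\big)^{\oplus(N-2)^{n-1}}\to D_n. \tag{11}$$
Follow (11) by $D\to E$ and by the $H$-linear map $E\to H\otimes R$ that sets $x=0$, $y=T$. The coefficient of $u_1^{j_1}\cdots u_{n-1}^{j_{n-1}}$ is sent to
$$\sum_jT^j\otimes a_1^{[j_1]}\cdots a_{n-1}^{[j_{n-1}]}a_n^{[j]} .$$
The components with $j=0$ show that the composite is injective. So (11) is an isomorphism and $D\subset E$.

In both cases $\rho$ extends to a homomorphism $\rho:V\to E$, where $V=V_N(A)$.

### 4.2. Lengths one and two

Let $p:V\to U_1=C_{\rm Var}(A)$ be the canonical map, and put $J=\ker p$. Let $V^n$ be the $H$-span of the coefficients of products of at most $n$ elements of $A$. Put $J^n=J\cap V^n$. Note that $\rho(V^n)\subset E_0\oplus\dots\oplus E_n$.

For $I\neq\varnothing$, define a linear map $\pi$ on $k[t_i:i\in I]$, with $T=\sum t_i$, by
$$\pi(1)=1,\qquad\pi(t_i^m)=t_iT^{m-1}\quad(m\ge1),$$
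and let it kill the monomials involving two or more variables. It commutes with $T$, with bijections and with restrictions. So it induces natural retractions $\pi:M_I\to F^1M_I$.

By Lemma 1, the system $\pi\Phi^V$ defines an $H$-linear map $s:U_1\to V$ with $ps=\mathrm{id}$. By the description of $C_{\rm Var}(A)$ in §1.2, the module $s(U_1)$ is spanned by $A$ and the coefficients of the elements $\pi(a*b)$. Hence $V^1\subset s(U_1)\subset V^2$, and
$$J^1=0,\qquad V^n=s(U_1)\oplus J^n\quad(n\ge2). \tag{12}$$

In $V$ there is a unique $\kappa(a,b)\in F^{N-3}V_{\{1,2\}}$ such that
$$a*b=\pi(a*b)+t_1t_2\,\kappa(a,b).$$
Linear interpolation between $t_1=0$ and $t_2=0$ also gives
$$T\,\pi(a*b)=t_1(a\dashv b)+t_2(a\vdash b). \tag{13}$$

In the Lie case, $\kappa$ inherits skew-symmetry from $*$. In the associative case, associativity with the middle variable set to zero gives $(a\dashv b)*c=a*(b\vdash c)$. Hence $\kappa(a\dashv b,c)=\kappa(a,b\vdash c)$.

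Together with the degree bound, these are all the relations of $D$ in length two. So $a'*b'\mapsto\kappa(a,b)$ defines an $H$-linear map $\gamma:D_2\to V$. We have $p\gamma=0$ and $V^2=s(U_1)+\gamma(D_2)$. Therefore $J^2=\gamma(D_2)$.

The $E_2$-component of $\rho(a)*\rho(b)$ is $t_1t_2\,a'*b'$, which $\pi$ kills. So the $E_2$-component of $\rho\gamma$ is the inclusion of $D_2$. Thus the $E_2$-component of $\rho$ is an isomorphism $J^2\to D_2$.

### 4.3. Lengths at least three

Let $\Gamma=\bigoplus_nV^n/V^{n-1}$, and let $\operatorname{gr}\rho:\Gamma\to E$ be the induced homomorphism. It sends $a$ to $Ta'$. We show that it maps $\Gamma_n$ isomorphically onto $D_n$ for $n\ge3$. The idea is to divide the generators of $\Gamma$ by $T$.

In $\Gamma$ we have $a\vdash b=0=a\dashv b$ for $a,b\in A$. By induction on length, the Jacobi identity or associativity gives $a\vdash y=0=y\dashv a$ for all $y\in\Gamma$. So $a*y$ is uniquely divisible by $t_1$, and $y*a$ by $t_2$.

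On $\Gamma'=(H\otimes A')\oplus\Gamma_{\ge2}$, keep the product of $\Gamma_{\ge2}$ and define
$$a'*y=t_1^{-1}(a*y),\qquad y*a'=t_2^{-1}(y*a),\qquad a'*b'=\kappa(a,b)\bmod V^1$$
for $y\in\Gamma_{\ge2}$. Extend this $H^{\otimes2}$-linearly.

**Claim.** *Take a product in $\Gamma'$ of at least three arguments from $A'\cup\Gamma_{\ge2}$. Multiplying it by $t_i$ for each primed argument gives the same product in $\Gamma$ with the primes erased.*

For two arguments this holds by definition, except when both are primed. In that case the error is $\pi(a*b)$. By (13), its coefficients in $\Gamma$ are killed by $T$, so the error disappears under any further multiplication. The Claim follows by induction on the bracketing.

Since the $t_i$ can be cancelled, the Claim shows that $\Gamma'$ satisfies the Jacobi identity or associativity, respectively. The locality bound $N-2$ on $A'$, and skew-symmetry or (10), follow from the definitions and the properties of $\kappa$. We therefore obtain a graded homomorphism $\eta:D\to\Gamma'$. For each monomial $w$ of length $n\ge3$ it satisfies
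$$t_1\cdots t_n\ \eta\big(w(a_1',\dots,a_n')\big)=w(a_1,\dots,a_n). \tag{14}$$

The coefficients of the right sides span $\Gamma_n$. So $\eta:D_n\to\Gamma_n$ is surjective.

Apply $\operatorname{gr}\rho$ to (14). The right side becomes $t_1\cdots t_n\,w(a'_1,\dots,a'_n)$. Cancelling the $t_i$, we find that $(\operatorname{gr}\rho)\,\eta$ is the inclusion of $D_n$ in $E$. Hence $\operatorname{gr}\rho$ maps $\Gamma_n$ isomorphically onto $D_n$.

### 4.4. Conclusion

By (12), §4.2 and §4.3, the $E_n$-component of $\rho$ induces isomorphisms
$$J^n/J^{n-1}\cong D_n\qquad(n\ge2). \tag{15}$$
So $\rho$ is injective on $J$, and $(p,\rho):V\to U_1\times E$ is injective.

In the associative case, the $D_n$ are the free modules (11). So the filtration of $J$ splits. Together with $V=s(U_1)\oplus J$, this proves Part 2.

In the Lie case, the composite $V\to E\to E/D_{\ge2}=\operatorname{Cur}\hat A$ extends the envelope (1), which has degree $\le1$. It therefore factors through $p$, and so $\rho(J)\subset D_{\ge2}$. By (15) and induction, $\rho(J^n)=D_2\oplus\dots\oplus D_n$. Thus $\rho:J\to D_{\ge2}$ is an isomorphism.

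Both $V$ and $U_1\times_{\operatorname{Cur}\hat A}E$ surject onto $U_1$, with kernels $J$ and $D_{\ge2}$. Hence $(p,\rho)$ is an isomorphism between them. ∎

## 5. Examples and scope

In the examples, $\operatorname{char}k=0$.

1. For a Lie algebra $\mathfrak g$ regarded as a Leibniz algebra, $\Omega_2=S^2\mathfrak g$ and $\mathcal H_2(\mathfrak g)=(S^2\mathfrak g)_{\mathfrak g}$. For $r=1$, Theorem A(3) thus recovers the familiar Kac–Moody central term, and shows that no further torsion appears in any degree.

2. For a free Leibniz algebra, $\Omega$ is acyclic [M, Proposition 13]. For an associative dialgebra with a bar-unit $e$, the unit $e^{(0)}=\delta e^{(1)}$ of $\Omega$ is a boundary, so $\Omega$ is again acyclic. In both cases every $U_d(A)$ with $d\ge r$ embeds in a current algebra.

3. For a nonzero associative dialgebra with zero products, $\mathcal H_{r+1}(A)=A^{\otimes(r+1)}\neq0$. So the obstruction occurs for every $\mathfrak d$.

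4. Let $A$ be an $n$-dimensional Leibniz algebra and let $H=k[T]$. Then $B_{>0}$ is the free Lie algebra with $n$ generators in each positive weight. Theorem A(4) and Witt's formula give, for $d\ge2$,
$$\operatorname{rank}U_d(A)=\dim B_d=\frac1d\sum_{e\mid d}\mu(e)(n+1)^{d/e}.$$

Theorem A makes no claim for $d<r$ or for $0<\operatorname{char}k\le d$. Theorem B is proved only for Lie and associative algebras. In a general variety Dong's lemma is not available, which is why Theorem A uses degree rather than locality.
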